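# Uhlenbeck flag spaces and modular intersection cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Intersection Cohomology sheaf, with coefficients of characteristic $p$, of the Uhlenbeck flag space of an arbitrary untwisted affine Lie algebra. For every $p$ we compute its stalks at the points whose defect lies on the parabolic line. They are given by a Kostant partition function whose imaginary root multiplicities depend on $p$ through the elementary divisors of symmetrized Cartan matrices. A defect off the line contributes a further tensor factor, whose Euler characteristic we find. For $\widehat{sl}_n$ the formula of Finkelberg, Gaitsgory and Kuznetsov holds in characteristic $p$ if and only if $p\nmid n$.

## 1. Introduction

**1.1.** Let $G$ be an almost simple simply connected complex group, and $\hat{\mathfrak g}$ its untwisted affine Lie algebra. To a positive combination $\alpha$ of simple coroots of $\hat{\mathfrak g}$, M. Finkelberg, D. Gaitsgory and A. Kuznetsov [FGK] attached the *Uhlenbeck flag space* $\mathfrak M^\alpha$. Its points are $G$-bundles on the plane with a parabolic structure along a line, together with a defect.

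For $\widehat{sl}_n$ they obtained the stalks of $\mathrm{IC}(\mathfrak M^\alpha)$ from a semismall resolution. Their conjecture for general $G$ was proved by A. Braverman, M. Finkelberg and D. Gaitsgory [BFG]. Up to a shift, the stalk is a tensor product over the points of the defect. A point of degree $\beta$ on the line contributes $\bigoplus_r\mathrm{Sym}^r(\hat{\mathfrak n}{}^\vee_+)_\beta[2r]$. A point of degree $d$ off the line contributes the most singular stalk $U^d$ of the ordinary Uhlenbeck space $\mathfrak A^d$.

**1.2.** These results concern coefficients of characteristic zero. For finite-dimensional Lie algebras, P. Achar, G. Dhillon and S. Riche [ADR] showed that the corresponding formula of [FFKM], [BFGM] remains true in good characteristic. The affine case must be different. Indeed, $\mathfrak A^1$ is the product of a plane and the minimal nilpotent orbit closure, and D. Juteau [Ju] showed that its stalks can change at good primes.

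We determine the contribution of the parabolic line for all $G$ and all $p$. Let $\alpha_i$, $i\in I_0$, be the simple coroots of $G$. Normalize the invariant form so that short coroots have square $2$, and put
$$r_i=(\alpha_i,\alpha_i)/2,\qquad J_d=\{i\in I_0:\ r_i\mid d\},\qquad B_d=\big((\alpha_i,\alpha_j)\big)_{i,j\in J_d}.$$
Let $m_0(\beta)$ be the root multiplicities of the dual algebra $\hat{\mathfrak g}{}^\vee$, and $\delta$ its minimal imaginary root. Then $m_0(d\delta)=\#J_d$ [Ka, §8.3]. Define $m_p(\beta)=m_0(\beta)$ for $\beta\notin\mathbb N\delta$, and
$$m_p(d\delta)=\#\{\text{elementary divisors } e \text{ of } B_d \text{ with } \mathrm{ord}_p(e)\le \mathrm{ord}_p(d)\}.\tag{1}$$
Here we count all the diagonal entries of the Smith normal form. Let $\mathfrak n_p$ be a graded vector space of dimension $m_p(\beta)$ in each positive weight $\beta$.

Our main result, Theorem 5.4, says that *in characteristic $p$ a defect point of degree $\beta$ on the line contributes $\bigoplus_r\mathrm{Sym}^r(\mathfrak n_p)_\beta[2r]$.* The table lists all the cases with $m_p\ne m_0$.

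| $G$ | $p$ | $d$ | $m_0(d\delta)-m_p(d\delta)$ |
|---|---|---|---|
| $A_{n-1}$ | any | $\mathrm{ord}_p d<\mathrm{ord}_p n$ | 1 |
| $B_l$ | any | odd, $\mathrm{ord}_p d<\mathrm{ord}_p l$ | 1 |
| $B_l$, $l$ odd | 2 | $d\equiv2\pmod 4$ | 1 |
| $C_l$, $E_7$ | 2 | odd | 1 |
| $D_l$, $l$ odd | 2 | $4\nmid d$ | 1 |
| $D_l$, $l$ even | 2 | odd | 2 |
| $E_6$ | 3 | $3\nmid d$ | 1 |
| $F_4$ | 3 | prime to 6 | 1 |
| $G_2$ | 2 | prime to 6 | 1 |

**1.3.** About the factor $U^d$ we prove less. We compute its Euler characteristic for all $G$ and $p$. We compute its individual Betti numbers only for $G=SL_n$ and $p\nmid n$. This suffices to show that the theorem of [FGK] holds in characteristic $p$ exactly when $p\nmid n$.

**1.4.** As in [BFGM] and [BFG], we work with the cohomology of central fibers. In place of the decomposition theorem we use a Hopf algebra structure on this cohomology, together with Smith theory. Related algebra structures in finite type appear in [FFKM] and [FKM]. The relation between Smith theory and the Frobenius map is familiar from [Tr] and [Lo].

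The numbers (1) come from an integral intersection form attached to $\mathfrak A^d$. Here we follow A. Braverman, M. Finkelberg and H. Nakajima [BFN]. Hyperbolic restriction on $\mathfrak A^d$, its factorization and the reduction to $SL_2$ are due to them, and so is the computation of the form over $\mathbb Q$ for simply laced $G$. For such $G$, our integral form agrees up to signs with the Shapovalov form on the basic representation studied in [BK], [Hi].

**1.5.** In §2 we collect the facts needed from [BFG] and describe $\mathfrak M^\alpha$ locally. In §3 we show that the stalks on the line are given by *some* partition function. In §4 we compute the intersection form and its rank modulo $p$. In §5 we identify the partition function.

## 2. Uhlenbeck flag spaces

### 2.1. Recollections

Put $I=I_0\sqcup\{0\}$. For $\alpha=\sum a_i\alpha_i\in\mathbb N[I]$ put $|\alpha|=\sum a_i$, so that $|\delta|=h^\vee$. The plane has coordinates $(z,t)$, and the parabolic line is $t=0$. We write $\mathbb A^\alpha$ for the space of colored divisors of degree $\alpha$ on this line.

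Let $\mathring{\mathfrak M}{}^\alpha\subset\mathfrak M^\alpha$ be the open set of based maps to the Kashiwara flag scheme, and $\mathring{\mathfrak A}{}^d\subset\mathfrak A^d$ the open set of framed $G$-bundles. They are smooth and connected, of dimensions $2|\alpha|$ and $2dh^\vee$. We use the following results of [BFG, §§6, 7, 9–11, 15, 16].

**(A)** The points of $\mathfrak M^\alpha$ are the triples $(\phi,D,S)$ with $\phi\in\mathring{\mathfrak M}{}^\gamma$, $D\in\mathbb A^\beta$, $S\in\mathrm{Sym}^d\{t\neq0\}$ and $\alpha=\gamma+\beta+d\delta$. Fixing the multiplicities in $D$ and $S$ defines a stratum. Likewise, the points of $\mathfrak A^d$ are pairs consisting of a bundle and a cycle on $\mathbb A^2$. Adding a divisor to $D$ is a finite map $a:\mathfrak M^\gamma\times\mathbb A^\beta\to\mathfrak M^{\gamma+\beta}$. For $\gamma=0$ it is a closed embedding, denoted $s$.

**(B)** There is a map $\pi:\mathfrak M^\alpha\to\mathbb A^\alpha$ with $\pi(\phi,D,S)=\pi(\phi)+D+\delta\cdot z(S)$, where $\pi(\phi)$ is the pullback of the Schubert divisors. Over pairs of disjoint divisors, $\mathfrak M^{\beta+\gamma}$ becomes isomorphic to $\mathfrak M^\beta\times\mathfrak M^\gamma$ (*horizontal factorization*). The central fiber $\mathfrak F^\alpha=\pi^{-1}(\alpha\cdot0)$ meets $\mathring{\mathfrak M}{}^\alpha$ in a variety $\mathring{\mathfrak F}{}^\alpha$ of dimension $|\alpha|$.

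**(C)** The divisor of jumping lines $t=\mathrm{const}$ extends to maps $\eta$ from $\mathfrak M^\alpha$ and $\mathfrak A^d$ to symmetric powers of the $t$-line. The spaces $\mathfrak A^d$ factorize with respect to $\eta$. Over pairs of disjoint divisors of which the second has degree $d$ and avoids $0$, the space $\mathfrak M^\alpha$ becomes isomorphic to $\mathfrak M^{\alpha-d\delta}\times\mathfrak A^d$ (*vertical factorization*).

Both factorizations are commutative and associative. They respect defects, translations and torus actions. The affine group of the plane acts on $\mathfrak A^d$.

**(D)** Let $T\subset G$ be the Cartan torus, and let $\hat T=T\times\mathbb C^*$, where $\mathbb C^*$ rotates $t$. A strictly dominant cocharacter of $\hat T$ contracts $\mathfrak M^\alpha$ onto $s(\mathbb A^\alpha)$, with limit map $\pi$. The locus $D\ne0$ is the zero set of a function $F_\alpha$. Its $\hat T$-weight is a positive multiple of $\sum a_ir_i\alpha_i'$, where $\alpha'_i$ are the simple roots and $r_0=1$; see also [BF, §4].

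For a cocharacter $\lambda$ of $\hat T$ put $\sigma_\lambda(\alpha)=\sum a_ir_i\langle\alpha_i',\lambda\rangle$. Then $\lambda$ scales $t$ with exponent $\sigma_\lambda(\delta)$. Every rational linear function on $\mathbb Z[I]$ is a positive multiple of some $\sigma_\lambda$.

**(E)** With rational coefficients the stalks are as in 1.1. Moreover, $\bigoplus_dU^d_{\mathbb Q}$ is a symmetric algebra. Its generators of weight $d$ are the invariants of a principal nilpotent of $\mathfrak g^\vee$ in the $d$-th graded piece of $\hat{\mathfrak g}{}^\vee$. An invariant of exponent $e$ sits in degree $-2e-2$.

In particular, for $d>0$ the stalk $U^d_{\mathbb Q}$ lies in even degrees $\le-4$. If $J_d=I_0$, then $\dim H^{-4}(U^d_{\mathbb Q})=1$. Also,
$$\sum_d\dim U^d_{\mathbb Q}\,q^d=\prod_{d\geq1}(1-q^d)^{-m_0(d\delta)}.\tag{2}$$

By (E) every stalk is one-dimensional in the lowest degree, so our spaces are unibranch. We use the classical topology, so we may replace them by their normalizations. The coefficient field $\Bbbk$ has characteristic $p>0$. Since extension of scalars preserves IC sheaves, we take $\Bbbk=\mathbb F_p$.

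### 2.2. Local structure

Let $N$ be the group generated by the subgroups $\exp(\mathbb Cf_i)$, $i\in I$. It fixes the base point of the flag scheme.

**Lemma 2.1.** (a) *$N$ acts on $\mathfrak M^\alpha$ by $g(\phi,D,S)=(g\phi,D,S)$. For a suitable $g$, the divisor $\pi(g\phi)$ avoids any given finite set.*

(b) *Near $(\phi,\sum\beta_lc_l,\sum d_ls_l)$, the stratified space $\mathfrak M^\alpha$ is the product of $\mathring{\mathfrak M}{}^\gamma$, the germs $(\mathfrak M^{\beta_l},\beta_l\cdot0)$ and the germs $(\mathfrak A^{d_l},d_l\cdot0)$.*

*Proof:* (a) The group $N\subset G[t]$ acts on based quasimaps. It does not change a bundle over $t\ne\infty$, so it preserves $\eta$. Hence it acts on the closure of $\mathring{\mathfrak M}{}^\alpha$ in the space of pairs (quasimap, divisor on the $t$-line).

The map from $\mathfrak M^\alpha$ to this closure is birational. It is finite, being a map of cones for which only the vertex lies over the vertex. So the action lifts to $\mathfrak M^\alpha$. The defect of the quasimap and the divisor $\eta$ leave finitely many possibilities for $(D,S)$. By continuity, one-parameter subgroups fix $(D,S)$.

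The divisor $\pi(g\phi)$ avoids $c$ if and only if the Plücker lines of $\phi(c)$ do not vanish on the translates by $g^{-1}$ of the highest vectors of the fundamental modules. These translates span the modules. So each of these conditions holds for some $g$. Finitely many of them hold simultaneously for a generic element of a long product of one-parameter subgroups.

(b) By (a) and horizontal factorization we can split off $\phi$. Vertical factorization separates $D$ from $S$. Horizontal factorization separates the points of $D$. After a linear change of coordinates, vertical factorization separates the points of $S$. ∎

By (C), the open set $\mathfrak A^d_*\subset\mathfrak A^d$ where $\eta$ avoids $0$ is also open in $\mathfrak M^{d\delta}$. Its translates cover $\mathfrak A^d$, so (b) applies to $\mathfrak A^d$ as well.

### 2.3. Two perverse sheaves

Put $\mathcal I^\alpha=\mathrm{IC}(\mathfrak M^\alpha,\Bbbk)$. Let $j$ embed $\mathring{\mathfrak M}{}^\alpha$ into the open set $\{D=0\}$. Define $\mathcal J^\alpha$ as the intermediate extension to $\mathfrak M^\alpha$ of ${}^pH^0(j_!\Bbbk[2|\alpha|])$. There is a canonical map $\mathcal J^\alpha\to\mathcal I^\alpha$.

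Below, $\mathcal F$ stands for either $\mathcal I$ or $\mathcal J$. Put $c=3$ for $\mathcal I$ and $c=4$ for $\mathcal J$. Both constructions commute with external products. Hence $\mathcal F$ factorizes, and by Lemma 2.1 it is constructible along the strata.

Consider a stratum $i:X\to\mathfrak M^\alpha$ where $\phi$ has degree $\gamma$, $D$ has $K$ distinct points, and $S$ has $M$ distinct points. Then
$$i^*\mathcal F\in D^{\le-2|\gamma|-2K-cM},\qquad i^!\mathcal F\in D^{\ge-2|\gamma|-(c-2)M}.\tag{3}$$
By Lemma 2.1 it suffices to check this for $\gamma=0$ and a single point. The stratum is then a curve or a surface, and (3) gives the usual bounds for $j_{!*}$ and ${}^pH^0j_!$ [BBD, 1.4.23–1.4.24].

### 2.4. Symmetric algebras

Let $\Sigma$ be a line or a plane. We regard it as the main diagonal in each space of (colored) effective cycles on $\Sigma$.

**Lemma 2.2.** *Let $\mathcal G^\alpha$ be semisimple complexes over $\mathbb Q$ on these spaces, equivariant under affine transformations. Suppose they factorize (over the $t$-line, if $\Sigma$ is the plane). Let $\mathbb Q_\Sigma\otimes W_\beta$ be the part of $\mathcal G^\beta$ supported on $\Sigma$. Then*
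$$\bigoplus_\alpha\mathcal G^\alpha\simeq\mathrm{Sym}\Big(\bigoplus_\beta\mathbb Q_\Sigma\otimes W_\beta\Big),$$
*where the graded symmetric algebra is formed using direct image under addition of cycles.*

*Proof:* Factorization and equivariance give constructibility along the diagonal strata. They also show that the summands belonging to the stratum of cycles $\sum\beta_lx_l$ are the IC extensions of the local system $\bigotimes W_{\beta_l}$, whose monodromy permutes the factors. Since addition is finite, the right hand side has the same description. ∎

## 3. The Hopf algebra of central fibers

### 3.1. Coproduct

**Lemma 3.1.** *Let $W\subset\mathfrak F^\alpha$ be locally closed. Then $H^{>0}_c(W,\mathcal F)=0$, and the map*
$$H^{2|\alpha|}_c(W\cap\mathring{\mathfrak F}{}^\alpha,\Bbbk)\to H^0_c(W,\mathcal F)$$
*is surjective. It is bijective if $\mathcal F=\mathcal J$, or if $S=0$ everywhere on $W$.*

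*Proof:* A stratum meets $\mathfrak F^\alpha$ in dimension at most $|\gamma|+M$. By (3) it contributes only in degrees $\le-2K-(c-2)M$. ∎

By the contraction (D) we have $s^!\mathcal F^\alpha=\pi_!\mathcal F^\alpha$. Call this complex $\mathcal A^\alpha$. It lies in degrees $\ge0$ by (3), and in degrees $\le0$ by Lemma 3.1 and factorization. So it is a sheaf. Its stalk at $\sum\beta_lc_l$ is $\bigotimes C_{\beta_l}$, where $C_\beta=H^0_c(\mathfrak F^\beta,\mathcal F)$.

Generization from the origin to a divisor $\beta c+\gamma c'$ defines $\Delta:C_{\beta+\gamma}\to C_\beta\otimes C_\gamma$. Configuration spaces of a disc are connected, so $C=\bigoplus C_\alpha$ is a cocommutative coassociative coalgebra. Let $R$ be its graded dual algebra. We write $C_{\mathcal F},R_{\mathcal F}$ when the sheaf matters. By Lemma 3.1, $R_{\mathcal I}$ is a subalgebra of $R_{\mathcal J}$.

### 3.2. Product

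Let $O\subset\mathring{\mathfrak M}{}^\gamma\times\mathbb A^\beta$ be the set of pairs $(\phi,D)$ with $\pi(\phi)$ disjoint from $D$. On $O$, factorization identifies $a^!\mathcal F^{\gamma+\beta}$ with $\mathcal F^\gamma\boxtimes\mathcal A^\beta$.

**Lemma 3.2.** *Let $(\mathcal F,\mathcal F')$ be $(\mathcal I,\mathcal I)$, $(\mathcal J,\mathcal J)$ or $(\mathcal J,\mathcal I)$. Let $\mathcal B$ be a sheaf on $\mathbb A^\beta$, constructible along the diagonal strata. Let $\Omega\subset\mathfrak M^\gamma\times\mathbb A^\beta$ be open. Then every morphism $\mathcal F^\gamma\boxtimes\mathcal B\to a^!\mathcal F'^{\,\gamma+\beta}$ over $\Omega\cap O$ extends uniquely to $\Omega$.*

*Proof:* Let $\mathcal H$ be the internal $R\mathrm{Hom}$ of the two complexes. On $O$ it lies in degrees $\ge0$ and is pulled back from $\mathbb A^\beta$. By Lemma 2.1(a), the same holds locally on $\mathring{\mathfrak M}{}^\gamma\times\mathbb A^\beta$. For any ball $U\subset\mathring{\mathfrak M}{}^\gamma$, the set $O$ meets each $U\times\{D\}$ in the complement of a proper analytic subset, which is connected. So sections of $H^0(\mathcal H)$ extend uniquely to $\mathring{\mathfrak M}{}^\gamma\times\mathbb A^\beta$.

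Stratify the rest of $\mathfrak M^\gamma\times\mathbb A^\beta$ by the stratum of $\mathfrak M^\gamma$, with invariants $(\gamma',K,M)$, and by the coincidence pattern of all the points on the line. The map $a$ restricts to an étale map from each piece to a stratum with the same $\gamma'$ and $M$. By (3), the $!$-restriction of $\mathcal H$ to the piece lies in degrees $\ge2K+2M\ge2$. So adding these pieces does not change $H^0(\Omega,\mathcal H)$. ∎

In particular, the identification on $O$ extends to a morphism
$$\mu:a_*(\mathcal F^\gamma\boxtimes\mathcal A^\beta)\to\mathcal F^{\gamma+\beta}.$$
Applying $\pi_!$ gives $\bar\mu:\mathrm{add}_*(\mathcal A^\gamma\boxtimes\mathcal A^\beta)\to\mathcal A^{\gamma+\beta}$. Its stalk at the origin is a product $C_\gamma\otimes C_\beta\to C_{\gamma+\beta}$ with unit $1\in C_0$.

**Proposition 3.3.** *$C$ is a connected graded Hopf algebra, and $C_{\mathcal J}\to C_{\mathcal I}$ is a surjection of Hopf algebras.*

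*Proof:* By uniqueness in Lemma 3.2, $\mu$ is compatible with horizontal factorization and with $\mathcal J\to\mathcal I$. The morphism $\bar\mu$ commutes with generization, so $\Delta$ is multiplicative.

For associativity take $\mathcal B=\mathrm{add}_*(\mathcal A^\beta\boxtimes\mathcal A^{\beta'})$. By factorization, both $\mu(\mu\boxtimes1)$ and $\mu(1\boxtimes\bar\mu)$ restrict on $O$ to $1\boxtimes\bar\mu$. So they are equal. ∎

### 3.3. Frobenius map

**Lemma 3.4.** *If $0\ne x\in R_{\mathcal J,\alpha}$, then $x^p\ne0$.*

*Proof:* By Lemma 3.1, $C_{\mathcal J}$ is the top compactly supported cohomology of the varieties $\mathring{\mathfrak F}{}^\alpha$, with the coproduct given by generization.

For $w\in\mathbb A^1$ let $Y_w\subset\mathring{\mathfrak M}{}^{p\alpha}$ be the fiber of $\pi$ over $\alpha\cdot\{z^p=w\}$. The group $\Gamma$ of $p$-th roots of unity acts on each $Y_w$ by rotating $z$. We have $Y_0=\mathring{\mathfrak F}{}^{p\alpha}$, and $Y_1=(\mathring{\mathfrak F}{}^\alpha)^p$ with the cyclic action.

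A $\Gamma$-fixed map has the form $\psi(z^p)$ with $\pi(\psi)=\alpha\cdot w$. So the fixed loci form the constant family $\mathring{\mathfrak F}{}^\alpha\times\mathbb A^1$. By the localization theorem, the generization map
$$H^k_{c,\Gamma}(Y_0,\mathbb F_p)\to H^k_{c,\Gamma}(Y_1,\mathbb F_p)$$
is bijective for $k\gg0$.

Choose $y\in C_{\mathcal J,\alpha}$ with $x(y)\ne0$. Its Steenrod power is an equivariant class on $Y_1$ lifting $y^{\otimes p}$. Multiply it by a generator of $H^{2k}(\Gamma,\mathbb F_p)$, $k\gg0$, and lift the result to $Y_0$. Now apply the edge maps to $H^{2k}(\Gamma,H^{2p|\alpha|}_c(Y_w))$. This group is the space of invariants modulo norms.

We obtain $y'\in C_{\mathcal J,p\alpha}$ whose iterated coproduct in $C_{\mathcal J,\alpha}^{\otimes p}$ is $y^{\otimes p}$ plus a norm. The functional $x^{\otimes p}$ kills norms. Hence $x^p(y')=x(y)^p\ne0$. ∎

### 3.4. Partition function

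Borel's theorem [MM, 7.11] says that a connected, evenly graded, commutative Hopf algebra of finite type over $\mathbb F_p$ is, as an algebra, a tensor product of algebras $\mathbb F_p[x]$ and $\mathbb F_p[x]/x^{p^k}$. By Lemma 3.4, $R_{\mathcal J}$ and its subalgebra $R_{\mathcal I}$ are therefore polynomial rings.

The dimension of $R_{\mathcal J,\alpha}$ is the number of top-dimensional components of $\mathring{\mathfrak F}{}^\alpha$. By (E), the rational IC sheaf satisfies (3) with $c=4$. So this number is the Euler characteristic of its stalk at $\alpha\cdot0$. It follows that $R_{\mathcal J}$ has $m_0(\beta)$ generators of weight $\beta$. Let $\nu(\beta)$ be the number of generators of weight $\beta$ in $R_{\mathcal I}$.

**Proposition 3.5.** *The stalk of $\mathcal I^\alpha$ at $\alpha\cdot0$ is $\bigoplus_r\mathrm{Sym}^r(\mathfrak n)_\alpha[2r]$, where $\dim\mathfrak n_\beta=\nu(\beta)$.*

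*Proof:* Let $x_k$ be homogeneous free generators of $R_{\mathcal I}$, of weights $\beta_k$. For $\kappa=(n_k)$ with $\sum n_k\beta_k=\alpha$ put $\mathbb A^\kappa=\prod\mathrm{Sym}^{n_k}\mathbb A^1$. Let $f_\kappa:\mathbb A^\kappa\to\mathbb A^\alpha$ send $(D_k)$ to $\sum\beta_kD_k$.

On the stalk of $f_\kappa^*\mathcal A^\alpha$ at $(D_k)$ consider the functional $\bigotimes_c\prod_kx_k^{D_k(c)}$. By the definition of the product in $R_{\mathcal I}$, these functionals commute with generization. So they define a morphism $\mathcal A^\alpha\to\bigoplus_\kappa f_{\kappa*}\Bbbk$. It is bijective on stalks, because monomials form a basis.

The varieties $\mathbb A^\kappa$ are smooth and the maps $f_\kappa$ are finite. Verdier duality gives $s^*\mathcal I^\alpha\simeq\bigoplus_\kappa f_{\kappa*}\Bbbk[2\sum n_k]$. ∎

## 4. The intersection form

### 4.1. Hyperbolic restriction

Hyperbolic restriction for a $\mathbb C^*$-action is restriction to the attracting set, followed by $!$-direct image to the fixed set. By Braden's theorem [Br], it is Verdier dual to the same functor for the opposite action. Over $\mathbb Q$ it takes IC sheaves to semisimple complexes.

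Fix a regular dominant cocharacter of $T$. Its fixed set in $\mathfrak A^d$ is $\mathrm{Sym}^d\mathbb A^2$. Let $\Phi$ be the hyperbolic restriction. It depends only on the chamber, and can be computed in stages through Levi subgroups [BFN, §4].

Let $\mathfrak L^d$ be the set of points attracted to cycles on the axis $z=0$. Put $\mathring{\mathfrak L}{}^d=\mathfrak L^d\cap\mathring{\mathfrak A}{}^d$ and $\mathsf h=R\Gamma_c(\mathfrak L^d,-)$.

We have $\mathfrak L^d\cap\mathfrak A^d_*\subset\mathfrak F^{d\delta}$. Translations along the axis preserve $\mathfrak L^d$, so $\mathfrak A^d_*$ is dense in its intersection with each stratum. Hence $\dim\mathring{\mathfrak L}{}^d\le dh^\vee$, and $\mathfrak L^d$ meets each stratum in at most half of its dimension. Thus $\mathsf h$ is right t-exact.

The dual functor uses the opposite chamber and the other axis. The Chevalley involution $\theta$ exchanges the chambers. For $GL_2$-equivariant complexes the axis does not matter, since the lines through $0$ form a simply connected family. So $\mathsf h$ is t-exact on equivariant complexes constructible along the strata, and it commutes with duality up to $\theta$.

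Let $j:\mathring{\mathfrak A}{}^d\to\mathfrak A^d$. The morphism $j_!\to j_*$ now defines a bilinear form on the lattice
$$H_d=H^{2dh^\vee}_c(\mathring{\mathfrak L}{}^d,\mathbb Z).$$
It is symmetric, because Braden's duality is given by the cup product with supports. The IC sheaf is the image of ${}^pH^0j_!\to{}^pH^0j_*$. Therefore
$$\chi(U^d_\Bbbk)=\dim\mathsf h\big(\mathrm{IC}(\mathfrak A^d,\Bbbk)\big)=\text{the rank modulo $p$ of the form on }H_d.\tag{4}$$
The first equality holds because a torus acts on $\mathfrak L^d$ with the single fixed point $d\cdot0$.

### 4.2. Primitive components

Over $\mathbb Q$ we have $\mathrm{IC}={}^pH^0j_!$ by (E), so $H_d\otimes\mathbb Q=\mathsf h(\mathrm{IC})$. Let $P_d=\mathbb Q_{\mathbb A^2}[2]$, placed on the main diagonal of $\mathrm{Sym}^d\mathbb A^2$. Put $H=\bigoplus H_d$. Lemma 2.2 gives
$$\bigoplus_d\Phi(\mathrm{IC}(\mathfrak A^d))=\mathrm{Sym}\Big(\bigoplus_dP_d\otimes V_d\Big),\qquad H\otimes\mathbb Q=\mathrm{Sym}\Big(\bigoplus_dV_d\Big).$$
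Here $V_d$ lies in degree zero by exactness of $\mathsf h$, and $\dim V_d=\#J_d$ by (2).

Each summand is cut out of the direct image of a constant sheaf on $(\mathbb A^2)^k$. From this one reads off the following.

- The product of $\mathrm{Sym}(V)$ is extension by zero from the cycles lying in two disjoint discs of the axis.
- The coproduct for which $V$ is primitive is generization in the coordinate $z$.
- The form is the Hopf pairing induced by nondegenerate forms on the spaces $V_d$.

The lattice $H_d$ has a basis dual to the top-dimensional components of $\mathring{\mathfrak L}{}^d$. Call a component *primitive* if $\eta$ takes it to divisors supported at one point. By vertical factorization, components correspond to multisets of primitive ones, and the product of basis elements corresponds to the union of multisets. So $H$ is the polynomial ring over $\mathbb Z$ on the elements dual to the primitive components. There are $\#J_d$ of these in degree $d$.

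### 4.3. Levi subgroups

Let $L$ be a standard Levi subgroup whose derived group $L'$ is almost simple, of Dynkin index $\iota$. Let $\Phi_L$ be hyperbolic restriction for a dominant cocharacter with centralizer $L$. For $d=\iota b$, the space $\mathfrak A^b_{L'}$ embeds into the fixed set in $\mathfrak A^d$, with cycles multiplied by $\iota$ [BFG, §6].

The subset $\mathring{\mathfrak A}{}^b_{L'}$ is open in the fixed set. Denote its embedding by $j'$. The set attracted to it is an affine space bundle. Its rank is half the codimension, because $\theta$ exchanges the attracting and repelling directions. With perverse shifts understood, we obtain morphisms
$$j'_!\mathbb Z\to\Phi_L(j_!\mathbb Z)\to\Phi_L(j_*\mathbb Z)\to j'_*\mathbb Z.\tag{5}$$
Their composite is the canonical one. Up to $\theta$ and a sign, the outer two are dual to each other.

So we get a map $H_b(L')\to H_d$ that preserves the form up to sign. It is extension by zero from an open subset of $\mathring{\mathfrak L}{}^d$, and it respects vertical factorization. Hence it is a ring homomorphism taking the distinguished generators to distinguished generators.

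Over $\mathbb Q$, the maps (5) factor through the summand $\mathrm{IC}(\mathfrak A^b_{L'})$ of the semisimple complex $\Phi_L(\mathrm{IC})$. In particular, $V_b(L')$ is mapped to $V_d$.

### 4.4. Rank one

For $SL_2$ there is one primitive component in each degree $n$. Let $h_n\in H_n$ be the dual element. Define $v_n$ by
$$1+\sum h_nq^n=\exp\Big(\sum v_nq^n/n\Big).$$

**Lemma 4.1.** *We have $v_n\in V_n$ and $(v_n,v_n)=\pm2n$.*

*Proof:* The attracted bundles are the locally free framed extensions $0\to\mathcal O\to E\to I_Z\to0$. The limit of $E$ is the cycle of $Z$.

Consider the open subset where $Z$ embeds into the $z$-line. It is smooth over $\mathrm{Sym}^n\mathbb A^1$, with connected fibers of dimension $2n$. Its fiber over $n\cdot0$ lies in the primitive component. Generizing the top class of this fiber gives $\Delta h_n=\sum h_k\otimes h_{n-k}$. So $v_n$ is primitive, that is, $v_n\in V_n$.

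Let $\varpi$ be the semismall resolution of $\mathfrak A^n$ by framed torsion free sheaves. Then $V_n$ embeds isometrically into the multiplicity space $\tilde V_n$ of $P_n$ in $\Phi(\varpi_*\mathbb Q[4n])$. The dual of $\tilde V_n$ is spanned by the top-dimensional attracting components lying over the main diagonal. Its form is the intersection number with the corresponding repelling components.

There are two such components. The first, $X_1$, consists of the extensions of $I_Z$ by $\mathcal O$, where $Z$ is supported at one point of the axis. The second, $X_2$, is the closure of the set of such extensions of $\mathcal O$ by $I_Z$. It is the product of the punctual Quot scheme and the axis. The intersection numbers are as follows.

- $(X_1,X_1)=0$. A sheaf in $X_1$ and in its repelling counterpart would have two sections trivializing it at infinity, so it would be trivial.
- $(X_1,X_2)=\pm n$. The cycles meet only at the sheaves $\mathcal O\oplus I_Z$. Near these, they are the attracting and repelling bundles over the two punctual cycles in $\mathrm{Hilb}^n(\mathbb A^2)$. The intersection number of the latter is $\pm n$ [ES].
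- $(X_2,X_2)=\pm2n$, by Baranovsky's computation [Ba].

Finally, $X_1(v_n)=n$, because $v_n\equiv nh_n$ modulo products. Also $X_2(v_n)=0$, because $X_2$ contains no bundles. Inverting the Gram matrix gives $(v_n,v_n)=\pm n^2\cdot2n/n^2=\pm2n$. ∎

For general $G$, the subgroup $SL_2$ attached to $i\in I_0$ has index $r_i$. Let $h_{i,n}\in H_{r_in}$ and $v_{i,r_in}\in V_{r_in}$ be the images of $h_n$ and $v_n$.

### 4.5. Rank two

**Lemma 4.2.** *Let $G$ have rank two, and let $J_d=I_0$. There is a similarity $u:\mathfrak t_{\mathbb Q}\to V_d$ such that $v_{i,d}$ is proportional to $u(\alpha_i)$ for $i=1,2$.*

*Proof:* Let $\mathcal K\ne P_d$ be a simple perverse sheaf. Then any composite $P_d\to\mathcal K[k]\to P_d[l]$ vanishes, since the plane has no higher cohomology. Consequently, for morphisms of $T$-equivariant semisimple complexes on $\mathrm{Sym}^d\mathbb A^2$, taking the $P_d$-component respects composition. The same is true with the plane replaced by a line.

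By (E), $\mathrm{Hom}(P_d,\mathrm{IC}[k])$ is zero for $k<2$ and one-dimensional for $k=2$. A generator $\xi$ is therefore canonically $G$-equivariant, and $\theta$ preserves it up to sign. The $P_d$-component of $\Phi(\xi)$ lies in $V_d\otimes H^2_T(\mathrm{pt})$. We view it as a linear map $u:\mathfrak t_{\mathbb Q}\to V_d$. It has three properties.

(i) *$u\ne0$.* Let $s$ embed the space of cycles on the line $\ell=\{t=0\}$. Scaling of $t$ contracts $\mathfrak A^d$ onto this space, so $s^!\mathrm{IC}$ is semisimple. By Lemma 2.2 it is a component of $\mathrm{Sym}(\bigoplus\mathbb Q_\ell\otimes W_b)$. By (E) each $W_b$ lies in degrees $\ge2$, so products lie in degrees $\ge4$. Hence the nonzero map $s^!\xi:\mathbb Q_\ell\to s^!\mathrm{IC}[2]$ is the inclusion of a summand.

The natural map $s^!\mathrm{IC}\to s^!\Phi(\mathrm{IC})$ becomes invertible after localization in $H^\bullet_T(\mathrm{pt})$. So its $\mathbb Q_\ell$-component is injective, and $u\neq0$.

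(ii) *The quadratic form $(u(x),u(x))$ is Weyl invariant.* Up to sign, it is the composite $P_d\to\mathrm{IC}[2]\to P_d[4]$ of $\xi$ with its dual. This composite lies in $H^4_G(\mathrm{pt})$.

(iii) *The function $(u(x),v_{i,d})$ is a multiple of $\alpha_i'(x)$.* Let $L$ be the Levi subgroup attached to $i$. By 4.3, this function is computed from the composite
$$P_d\to\Phi_L(\mathrm{IC})[2]\to\mathrm{IC}(\mathfrak A_{L'}^{d/r_i})[2].$$
By (E) for $SL_2$, this $L$-equivariant class comes from a $PGL_2$-equivariant one. So the function is pulled back from the Cartan subalgebra of $PGL_2$.

Suppose the form in (ii) vanishes. By (i), the image of $u$ is then an isotropic line in the plane $V_d$, and so it is its own orthogonal complement. The vectors $v_{i,d}$ are not isotropic, by Lemma 4.1. So both functions in (iii) are nonzero, and $\ker\alpha_1'=\ker u=\ker\alpha_2'$. This is impossible.

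Hence $u$ is a similarity, and (iii) gives the proportionality. ∎

### 4.6. The lattice

**Proposition 4.3.** *The ring $H$ is freely generated over $\mathbb Z$ by the $h_{i,n}$, $i\in I_0$, $n\ge1$. For each $d$ there are signs $\epsilon,\epsilon_i$ such that*
$$(r_iv_{i,d},\,r_jv_{j,d})=\epsilon\,\epsilon_i\epsilon_j\,d\,(\alpha_i,\alpha_j),\qquad i,j\in J_d.\tag{6}$$

*Proof:* The diagonal entries are given by Lemma 4.1. For adjacent $i,j$, apply Lemma 4.2 to the Levi subgroup of rank two.

For distinct nonadjacent $i,j$, take the Levi subgroup of type $A_1\times A_1$. The two classes come from disjoint open subsets of its fixed set, where the instanton number is carried by the first factor and by the second. As in (5), their pairing is induced by a morphism from the $!$-extension from one subset to the $*$-extension from the other. Such a morphism is zero.

The diagram $J_d$ is a tree, so the signs can be arranged as in (6). In particular, the $v_{i,d}$ are linearly independent. So the $h_{i,d/r_i}$, $i\in J_d$, are dual to distinct primitive components. By 4.2 there are no other primitive components. ∎

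### 4.7. Reduction modulo $p$

**Proposition 4.4.** $\displaystyle\sum_d\dim\mathsf h\big(\mathrm{IC}(\mathfrak A^d,\Bbbk)\big)\,q^d=\prod_{d\geq1}(1-q^d)^{-m_p(d\delta)}.$

*Proof:* By Proposition 4.3, $H=\bigotimes\Lambda_i$. Here $\Lambda_i$ is the Hopf algebra of symmetric functions, with degrees multiplied by $r_i$ and with power sums $v_{i,d}$. Each $\Lambda_i$ is self-dual. The power sums $v^*_{i,d}$ of its dual satisfy $v^*_{i,d}(v_{i,d})=d/r_i$. The form defines a homomorphism of Hopf algebras $f:H\to H^*$, and (6) says that
$$f(r_iv_{i,d})=\sum_{j\in J_d}\epsilon\,\epsilon_i\epsilon_j(\alpha_i,\alpha_j)\,v^*_{j,d}.\tag{7}$$

By (4) we need the Hilbert series of the image $A$ of $f$ modulo $p$. It is a Hopf subalgebra of a polynomial ring, so it is polynomial by Borel's theorem. We count its generators by Dieudonné theory [Sc], [Go].

Write $d=p^kb$ with $p\nmid b$. Let $\mathbb W_d=\mathbb Z_p[x_0,\dots,x_k]$, $\deg x_l=p^lb$, be the Hopf algebra of Witt vectors. Let $w=\sum p^lx_l^{p^{k-l}}$ be the last ghost component. The theory gives the following.

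- The functor $\mathsf D_d=\mathrm{Hom}(\mathbb W_d/p,-)$ is exact on connected graded bicommutative Hopf algebras over $\mathbb F_p$.
- There are operators $\mathsf F:\mathsf D_{d/p}\to\mathsf D_d$ and $\mathsf V:\mathsf D_d\to\mathsf D_{d/p}$ with $\mathsf{FV}=p$, where $\mathsf D_{d/p}=0$ if $p\nmid d$.
- The cokernel of $\mathsf F$ is the space of indecomposables of degree $d$.

By the Artin–Hasse decomposition, $\Lambda_i\otimes\mathbb Z_p$ is a tensor product of Witt Hopf algebras with ghost components $v_{i,d}$. Graded endomorphisms of $\mathbb W_d$ and of $\mathbb W_d/p$ are multiplications by Witt vectors. The class of a $p$-adic Witt vector in $W_{k+1}(\mathbb F_p)=\mathbb Z/p^{k+1}$ is the class of its last ghost component. So lifting a homomorphism to $\mathbb Z_p$ and evaluating it on $w$ gives
$$\mathsf D_d(H/p)=\bigoplus_{i\in J_d}\big(r_i\mathbb Z_p/pd\,\mathbb Z_p\big)\,v_{i,d},$$
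and likewise for $H^*$. The factor $r_i$ matters only if $r_i=p$. In that case a homomorphism kills $x_0$, and $w$ becomes $p$ times the last ghost component of $(x_1,\dots,x_k)$.

By (7) and exactness, $\mathsf D_d(A)$ is isomorphic to the image of $B_d$ acting on $(\mathbb Z/p^{k+1})^{J_d}$. The operator $\mathsf V$ is surjective for $H/p$, hence for $A$. So $\mathsf F\mathsf D_{d/p}(A)=p\mathsf D_d(A)$. The number of generators of degree $d$ is therefore the number of cyclic summands of this image, which is (1). ∎

## 5. IC stalks

### 5.1. Attracting sets

It remains to prove that $\nu=m_p$. Let $\lambda$ be a cocharacter of $\hat T$, and write $\sigma=\sigma_\lambda$. Let $\mathfrak F^\alpha_\lambda\subset\mathfrak F^\alpha$ be the closed set of points having a limit under $\lambda$. For a multiplicity function $m$, let $Q_\lambda(m,\alpha)$ be the coefficient of $e^\alpha$ in
$$\prod_{\beta>0,\ \sigma(\beta)\ge0}(1-e^\beta)^{-m(\beta)}.$$

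**Lemma 5.1.** *The variety $\mathfrak F^\alpha_\lambda\cap\mathring{\mathfrak F}{}^\alpha$ has at most $Q_\lambda(m_0,\alpha)$ components of dimension $|\alpha|$. If it has exactly this many, then $\dim H^0_c(\mathfrak F^\alpha_\lambda,\mathcal I)=Q_\lambda(\nu,\alpha)$.*

*Proof:* Put $K=\sum_{\sigma(\gamma)<0}C_\gamma\cdot C$. We first compute the size of $C/K$.

Let $R^+$ be the quotient of $R$ by the ideal generated by the weight spaces with $\sigma<0$. Let $R^-$ be the quotient by the ideal generated by the spaces of nonzero weight with $\sigma\ge0$. Both ideals are Hopf ideals. The rings $R^+$ and $R^-$ are polynomial on the generators of $R$ with $\sigma\ge0$ and with $\sigma<0$, respectively.

The coproduct $R\to R^-\otimes R^+$ is bijective on indecomposables, hence bijective. Dually, multiplication $C^-\otimes C^+\to C$ is bijective. So $K$ is the right ideal generated by the augmentation ideal of $C^-$, and $C/K\simeq C^+$. Thus $\dim(C/K)_\alpha$ equals $Q_\lambda(m_0,\alpha)$ for $\mathcal J$, and $Q_\lambda(\nu,\alpha)$ for $\mathcal I$.

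If $\sigma(\gamma)<0$, then $F_\gamma$ vanishes on $\mathfrak F^\gamma_\lambda$. So $H^0_c(\mathfrak F^\gamma_\lambda,\mathcal F)=0$ by Lemma 3.1. Since $a$ is finite and equivariant,
$$a^{-1}(\mathfrak F_\lambda^{\gamma+\beta})=\mathfrak F^\gamma_\lambda\times\{\beta\cdot0\}.$$
Restricting $\mu$ to this set, we see that the surjection $C_\alpha\to H^0_c(\mathfrak F^\alpha_\lambda,\mathcal F)$ kills $K_\alpha$. For $\mathcal F=\mathcal J$ this is the stated inequality.

In the case of equality, the kernel for $\mathcal J$ is $K_\alpha$. For either sheaf the kernel is the image of $H^0_c(\mathfrak F^\alpha\setminus\mathfrak F^\alpha_\lambda,\mathcal F)$. So by Lemma 3.1 the kernel for $\mathcal J$ surjects onto the kernel for $\mathcal I$. By Proposition 3.3 the latter is also $K_\alpha$. ∎

### 5.2. Real roots

**Proposition 5.2.** *If $\beta_0\notin\mathbb N\delta$, then $\nu(\beta_0)=m_0(\beta_0)$.*

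*Proof:* Choose $\lambda$ such that $\sigma(\beta_0)>0>\sigma(\delta)$, and $\sigma(\alpha)\ne0$ for $0<\alpha\le\beta_0$. We consider only weights $\alpha\le\beta_0$.

By (D), the fixed set of $\lambda$ in $\mathfrak M^\alpha$ is $\mathbb A^\alpha$. By Lemma 2.2, the hyperbolic restrictions of the rational IC sheaves form a symmetric algebra $\mathrm{Sym}(\bigoplus\mathbb Q_{\mathbb A^1}\otimes W_\beta)$. Hence
$$H^\bullet_c(\mathfrak F^\alpha_\lambda,\mathrm{IC}_{\mathbb Q})=\mathrm{Sym}(W)_\alpha.$$

Lemma 3.1 applies to $\mathrm{IC}_{\mathbb Q}$ with $c=4$, so $W_\beta$ lies in degrees $\le0$. For $-\lambda$, the space $W_\beta$ is replaced by $W_\beta^*[2]$. So $W_\beta$ lies in degrees $0,-1,-2$.

If $\sigma(\beta)>0$, then $\mathfrak F^\beta_{-\lambda}$ misses $\mathring{\mathfrak F}{}^\beta$, and hence $W_\beta^{-2}=0$. Hyperbolic restriction preserves the Euler characteristics of stalks, so $\chi(W_\beta)=m_0(\beta)$. Therefore $\dim W^0_\beta\ge m_0(\beta)$ whenever $\sigma(\beta)>0$.

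The number of components in Lemma 5.1 is $\dim\mathrm{Sym}(W^0)_\alpha$. We have just shown that it is at least $Q_\lambda(m_0,\alpha)$, so equality holds.

Since $\sigma(\delta)<0$, we have $S=0$ on $\mathfrak F^\alpha_\lambda$. Lemmas 3.1 and 5.1 now give $Q_\lambda(\nu,\alpha)=Q_\lambda(m_0,\alpha)$ for all $\alpha\le\beta_0$. The proposition follows by comparing the two products. ∎

### 5.3. Imaginary roots

**Proposition 5.3.** *We have $\nu(d\delta)=m_p(d\delta)$.*

*Proof:* Take for $\lambda$ the cocharacter of $T$ from 4.1. Then $\sigma$ vanishes on $\delta$ and on no real coroot. By Proposition 5.2, only multiples of $\delta$ contribute to $Q_\lambda(m_0,d\delta)$ and to $Q_\lambda(\nu,d\delta)$.

The maps $\pi$ and $\eta$ are $T$-invariant. Therefore
$$\mathfrak F^{d\delta}_\lambda\cap\mathfrak A^d_*=\mathfrak L^d\cap\mathfrak A^d_*.$$
Call this set $\mathfrak L^d_*$. By (2) and 4.2, it already supplies $Q_\lambda(m_0,d\delta)$ top-dimensional components of $\mathfrak F^{d\delta}_\lambda\cap\mathring{\mathfrak F}{}^{d\delta}$. By Lemma 5.1 there are no others, and
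$$\dim H^0_c(\mathfrak F^{d\delta}_\lambda,\mathcal I)=Q_\lambda(\nu,d\delta).$$

We claim that extension by zero gives isomorphisms
$$H^0_c(\mathfrak F^{d\delta}_\lambda,\mathcal I)\xleftarrow{\ \sim\ }H^0_c(\mathfrak L^d_*,\mathcal I)\xrightarrow{\ \sim\ }\mathsf h\big(\mathrm{IC}(\mathfrak A^d,\Bbbk)\big).$$
It suffices to show that both complements of $\mathfrak L^d_*$ contribute only in degrees $\le-2$.

On the right, the complement meets every stratum in less than half of its dimension, by 4.1. On the left, the strata with $D\ne0$ are covered by the proof of Lemma 3.1. On a stratum with $D=0$, the complement consists of points with $\phi\in\mathfrak F^{b\delta}_\lambda\setminus\mathfrak L^b_*$ for some $b\le d$. We have just seen that such $\phi$ form a set of dimension less than $|b\delta|$. This improves the bound in the proof of Lemma 3.1 by $2$, and the claim follows.

Proposition 4.4 now gives $\prod(1-q^d)^{-\nu(d\delta)}=\prod(1-q^d)^{-m_p(d\delta)}$. ∎

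### 5.4. Main theorem

Recall that $U^d_\Bbbk$ is the stalk of $\mathrm{IC}(\mathfrak A^d,\Bbbk)$ at $d\cdot0$. As in [FGK], let $\mathfrak u(\widehat{sl}_n)$ be the bigraded space with one-dimensional components $\mathfrak u^k_d$ for $d\ge1$ and $2\le k\le n$.

**Theorem 5.4.** *Let $G$ be any almost simple simply connected group, and $\Bbbk$ any field of characteristic $p>0$.*

(a) *The stalk of $\mathrm{IC}(\mathfrak M^\alpha,\Bbbk)$ at $(\phi,\sum\beta_lc_l,\sum d_ls_l)$, where $\phi$ has degree $\gamma$ and the points $c_l,s_l$ are distinct, is isomorphic to*
$$\bigotimes_l\Big(\bigoplus_r\mathrm{Sym}^r(\mathfrak n_p)_{\beta_l}[2r]\Big)\otimes\bigotimes_lU^{d_l}_\Bbbk\,[2|\gamma|].$$

(b) *We have $\sum_d\chi(U^d_\Bbbk)q^d=\prod_{d\ge1}(1-q^d)^{-m_p(d\delta)}$.*

(c) *If $G=SL_n$ and $p\nmid n$, then $U^d_\Bbbk\simeq\bigoplus_r\mathrm{Sym}(\mathfrak u(\widehat{sl}_n))^r_d[2r]$. The formula of [FGK] for the stalks holds over $\Bbbk$, for all $\alpha$, if and only if $p\nmid n$.*

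*Proof:* Part (a) follows from Lemma 2.1 and Propositions 3.5, 5.2 and 5.3. Part (b) follows from (4) and Proposition 4.4.

Let $G=SL_n$ and $p\nmid n$. Then $m_p=m_0$, so the form on $H$ is nondegenerate modulo $p$. We show by induction on $d$ that ${}^pH^0j_!\to{}^pH^0j_*$ is an isomorphism on $\mathfrak A^d$ over $\Bbbk$. By induction and Lemma 2.1, its kernel and cokernel are sums of copies of $\Bbbk_{\mathbb A^2}[2]$ on the smallest stratum. The exact functor $\mathsf h$ kills the kernel and cokernel, but it does not kill $\Bbbk_{\mathbb A^2}[2]$. So they vanish.

Let $\varpi$ be the semismall resolution of $\mathfrak A^d$ by torsion free sheaves. The above isomorphism factors through the perverse sheaf $\varpi_*\Bbbk[2nd]$. So $\mathrm{IC}(\mathfrak A^d,\Bbbk)$ is a direct summand of it.

The endomorphism ring of $\varpi_*\mathbb Z_p[2nd]$ is the top Borel–Moore homology of the fiber square of $\varpi$. It is free and commutes with reduction modulo $p$. Lifting an idempotent, we obtain a summand $\mathcal E$ of $\varpi_*\mathbb Z_p[2nd]$ whose reduction is $\mathrm{IC}(\mathfrak A^d,\Bbbk)$.

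The fibers of $\varpi$ are products of punctual Quot schemes. Each such scheme is homotopy equivalent to a moduli space of framed torsion free sheaves, whose cohomology is torsion free by the Białynicki-Birula decomposition. So the stalks and costalks of $\mathcal E$ are free. Hence those of $\mathcal E\otimes\mathbb Q_p$ have the same graded dimensions as those of $\mathrm{IC}(\mathfrak A^d,\Bbbk)$. In particular, $\mathcal E\otimes\mathbb Q_p$ satisfies the conditions characterizing $\mathrm{IC}(\mathfrak A^d,\mathbb Q_p)$, whose stalks are given in [FGK]. This proves the formula for $U^d_\Bbbk$.

Finally, let $p\mid n$. By (a), the stalk of $\mathrm{IC}(\mathfrak M^\delta,\Bbbk)$ at $\delta\cdot0$ has dimension $n-2$ in degree $-2$. In characteristic zero this dimension is $n-1$. ∎

## References

[ADR] P. Achar, G. Dhillon, S. Riche, *Modular intersection cohomology of Drinfeld's compactifications*, arXiv:2505.17953.

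[Ba] V. Baranovsky, *Moduli of sheaves on surfaces and action of the oscillator algebra*, J. Differential Geom. **55** (2000).

[BBD] A. Beilinson, J. Bernstein, P. Deligne, *Faisceaux pervers*, Astérisque **100** (1982).

[Br] T. Braden, *Hyperbolic localization of intersection cohomology*, Transform. Groups **8** (2003).

[BF] A. Braverman, M. Finkelberg, *Semi-infinite Schubert varieties and quantum K-theory of flag manifolds*, J. Amer. Math. Soc. **27** (2014).

[BFG] A. Braverman, M. Finkelberg, D. Gaitsgory, *Uhlenbeck spaces via affine Lie algebras*, Progr. Math. **244** (2006).

[BFGM] A. Braverman, M. Finkelberg, D. Gaitsgory, I. Mirković, *Intersection cohomology of Drinfeld's compactifications*, Selecta Math. **8** (2002).

[BFN] A. Braverman, M. Finkelberg, H. Nakajima, *Instanton moduli spaces and W-algebras*, Astérisque **385** (2016).

[BK] J. Brundan, A. Kleshchev, *Cartan determinants and Shapovalov forms*, Math. Ann. **324** (2002).

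[ES] G. Ellingsrud, S. A. Strømme, *An intersection number for the punctual Hilbert scheme of a surface*, Trans. Amer. Math. Soc. **350** (1998).

[FFKM] B. Feigin, M. Finkelberg, A. Kuznetsov, I. Mirković, *Semiinfinite flags II*, arXiv:alg-geom/9711009.

[FGK] M. Finkelberg, D. Gaitsgory, A. Kuznetsov, *Uhlenbeck spaces for $\mathbb A^2$ and affine Lie algebra $\widehat{sl}_n$*, Publ. RIMS **39** (2003).

[FKM] M. Finkelberg, V. Krylov, I. Mirković, *Drinfeld–Gaitsgory–Vinberg interpolation Grassmannian and geometric Satake equivalence*, J. Topol. **13** (2020).

[Go] P. Goerss, *Hopf rings, Dieudonné modules, and $E_\ast\Omega^2S^3$*, Contemp. Math. **239** (1999).

[Hi] D. Hill, *Elementary divisors of the Shapovalov form on the basic representation of Kac–Moody algebras*, arXiv:math/0610376.

[Ju] D. Juteau, *Decomposition numbers for perverse sheaves*, Ann. Inst. Fourier **59** (2009).

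[Ka] V. Kac, *Infinite dimensional Lie algebras*, 3rd ed., Cambridge University Press (1990).

[Lo] G. Lonergan, *Steenrod operators, the Coulomb branch and the Frobenius twist*, Compos. Math. **157** (2021).

[MM] J. Milnor, J. Moore, *On the structure of Hopf algebras*, Ann. of Math. **81** (1965).

[Sc] C. Schoeller, *Étude de la catégorie des algèbres de Hopf commutatives connexes sur un corps*, Manuscripta Math. **3** (1970).

[Tr] D. Treumann, *Smith theory and geometric Hecke algebras*, Math. Ann. **375** (2019).
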